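\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
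\newcommand{\dbar}{\bar\partial}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\res}[2]{\Res\Bigl[\frac{#1\,dw}{#2}\Bigr]}

\title[Baum--Bott Rationality for Isolated Transverse Singularities]
{Baum--Bott Rationality for Arbitrary Isolated Transverse Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65; Secondary 37F75, 32M25, 57R20}
\keywords{Baum--Bott residues, singular holomorphic foliations, singular
leaves, formal symmetries, centre manifold}

\begin{document}

\begin{abstract}
We determine the Baum--Bott residues of a codimension-$q$ holomorphic
foliation along a singular component where it is locally the product of a
disc and an arbitrary vector field with an isolated zero. If the linear
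part of this field is not invertible, the residues of degree greater than
$q+1$ vanish, and so do the rational Chern classes of the normal bundle.
The Baum--Bott rationality conjecture therefore holds for all such
components, with no non-degeneracy, semisimplicity or resonance hypothesis.
The proof constructs a character of the formal symmetry algebra from
tangencies on the centre manifold. Rationality persists when the product
structure fails on a small subset. On a smooth component, a single
non-degenerate Kupka point forces the product structure everywhere.
\end{abstract}
\maketitle

\section*{Introduction}
For a holomorphic foliation of codimension $q$, the characteristic classes
of the normal sheaf in degrees above $q$ concentrate on the singular set.
Their localisations are the Baum--Bott residues. In degree $q+1$ they
depend on continuous parameters. Baum and Bott conjectured that, from
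degree $q+2$ on, rational characteristic polynomials have rational residues
along every compact connected singular component \cite{BB}.

Corr\^ea and Seade proved this for smooth components along which the
foliation is a local product with a vector field on $(\C^{q+1},0)$ whose
linear part is invertible, semisimple and of maximal resonance rank
\cite[Theorem~D]{CS1}. In a subsequent paper they proved the conjecture
for $q=1$ and disproved it for every $q\ge2$ \cite{CS2}. The problem is now
to decide for which singular components it holds. For local products, their
criterion keeps one hypothesis on the transverse field, the invertibility
of its linear part \cite[Theorem~C(ii) and Proposition~9.1]{CS2}. We remove
that hypothesis.

Two difficulties appear in the degenerate case. The residues are no longer
functions of the linear part, and the normal model has non-isolated
transverse zeros. Moreover, the proof in codimension one relies on
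separatrices, and an isolated zero in dimension three need not have any
\cite{GML}.

\medskip
Let $\cF$ be a saturated foliation of codimension $q\ge1$ on a complex
$n$-manifold $X$. Put $r=q+1$ and $m=n-r$. A singular point is a
\emph{product point} if it has coordinates $(z,w)\in\C^m\times\C^r$ in
which
$$
T\cF=\langle\partial_{z_1},\ldots,\partial_{z_m},v(w)\rangle_{\cO},
$$
where $v$ is a vector field on $(\C^r,0)$ with an isolated zero. The
product points form an $m$-dimensional manifold, open in $\Sing\cF$. Let
$B$ be a connected open subset of this manifold, not necessarily compact.
One germ $v$ serves at all points of $B$. We write $Jv$ for its Jacobian
matrix and $A=Jv(0)$.

For a characteristic polynomial $\varphi$ of degree $d=r+e$, $e\ge0$, the
Thom isomorphism turns the localised Baum--Bott class into a class
$R_\varphi(B)\in H^{2e}(B;\C)$. If $B$ is compact, then
$\Res_\varphi(\cF,B)=R_\varphi(B)\cap[B]$.

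\begin{theorema}
Let $v$ be any germ with an isolated zero, and let $B$ be as above.
\begin{enumerate}[(i)]
\item If $\det A=0$, then $R_\varphi(B)=0$ for every $d>q+1$, and the
rational Chern classes of $N_{B/X}$ vanish in all positive degrees.
\item The same holds if $A$ is invertible and the ratio of two of its
eigenvalues is not rational.
\item In the remaining case, scale $v$ so that its eigenvalues are integers
$n_1,\ldots,n_r$. There are a covering $p:B'\to B$ of degree at most two
and a class $\xi\in H^2(B';\Q)$ such that
$$
p^*R_\varphi(B)=\frac{\varphi(n_1,\ldots,n_r)}{n_1\cdots n_r}\,\xi^{d-r}
\qquad(d\ge q+1).
$$
\end{enumerate}
In particular, $R_\varphi(B)$ is rational for every rational $\varphi$ of
degree $d\ge q+2$.
\end{theorema}

Part (i) is the new assertion. For compact $B$, the invertible case is due
to Corr\^ea and Seade \cite{CS1,CS2}, and our proof recovers it. The
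theorem shows that invertibility and commensurability are automatic as
soon as one higher residue, or one rational Chern class of $N_{B/X}$, is
nonzero.

The zero of $v$ must be isolated. The counterexample of
\cite[Theorem~B]{CS2} has a smooth compact singular component, along which
it is locally the product of a disc and a field on $\C^3$ vanishing on a
curve.

\subsection*{Components without product charts}
Since $B$ need not be compact, Theorem~A applies to the product locus of
any singular component.

\begin{theoremb}
Let $Z$ be a compact connected component of $\Sing\cF$, and let
$D\subset Z$ be a closed analytic subset such that $Z\setminus D$ consists
of product points. Let $\varphi$ be rational of degree $q+2\le d\le n$.
Then $\Res_\varphi(\cF,Z)$ is rational if $D=\varnothing$, if
$\dim D<n-d$, or if $q\ge2$ and $\dim D<n-2q$.
\end{theoremb}

In \cite[Theorem~C(ii)]{CS2} the set $D$ must contain all degenerate
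points, and these may fill $Z$. The inequalities cannot be made non-strict:
\cite[Theorem~9.2]{CS2} gives an irrational residue with $q=2$, $n=d=4$
and $D$ finite.

For $q\ge2$, a singular point is a product point as soon as the defining
form has an isolated zero on one $(q+1)$-dimensional disc through it
(Lemma~\ref{lem:division}). On a smooth component it is often enough to
examine a single point.

\begin{theoremc}
Let $B$ be a connected $m$-dimensional submanifold, open in $\Sing\cF$.
Suppose that $B$ contains a product point at which $\det A\ne0$ and
$\psi(A)\ne0$ for some characteristic polynomial $\psi$ of degree $q$. Then
every point of $B$ is a product point. In particular, if $B$ is compact,
the rationality conjecture holds along $B$.
\end{theoremc}

The condition on $\psi$ holds at Kupka points, where $\tr A\ne0$. For
$q\ge2$ we do not decide whether the conjecture holds along every smooth
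compact component of dimension $m$. Example~\ref{ex:special} shows that a
smooth singular set of this dimension can contain points which are not
product points.

\medskip
Compact components made of product points were studied by Lins Neto
\cite{LN} and Rosas \cite{Rosas}, who showed that on projective space they
are Kupka components. The relation between the eigenvalues and the normal
bundle of a Kupka component appears in \cite{CCF}. Fischer and
Laurent-Gengoux describe formal neighbourhoods of singular leaves by
principal bundles \cite{FLG}, and we use a finite-jet form of that
description. Our fibre integrals follow Bott's localisation argument
\cite{Bott} in the form given by Berline and Vergne \cite{BV}. The
polynomial of Lemma~\ref{lem:polynomial} is a local analogue of those of
Futaki and Morita \cite{FM}. In codimension one, Cerveau and Lins Neto used
a nonzero Baum--Bott index to obtain Kupka points \cite{CLN}, and Theorem~C
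is in the same spirit.

Section~\ref{sec:formula} expresses the residue through a curvature form.
Section~\ref{sec:symmetries} identifies it with a characteristic class of
the transverse symmetry group. Section~\ref{sec:character} constructs the
character which forces this class to vanish.
Section~\ref{sec:applications} proves the three theorems.

\section{A transverse formula for the residue}\label{sec:formula}
A characteristic polynomial can be written in terms of power sums. For a
matrix $M$ and a scalar $\beta$, let $\varphi(M\,|\,\beta)$ be its value
when the $j$th power sum is $\tr M^j-\beta^j$, and put
$\varphi(M)=\varphi(M\,|\,0)$. Vector fields are written as columns, so
that $J(fv)=fJv+v\otimes df$. For a field $u$ with an isolated zero at the
origin, $\Res[F\,dw/u]$ denotes the Grothendieck residue of
$F\,dw_1\wedge\cdots\wedge dw_r$ with respect to $u_1,\ldots,u_r$.

On the regular locus, a connection on the normal bundle of $\cF$ is
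\emph{basic} if along $T\cF\oplus T^{0,1}X$ it is given by the Lie bracket.
Choose connections on a resolution of the normal sheaf which are compatible
with a basic connection outside a closed tube around $B$. Their
Chern--Weil form for $\varphi$ is supported in the tube and represents the
localised class \cite{BB}. For non-compact singular sets, see
\cite[Section~3]{CSu}. The class $R_\varphi(B)$ is obtained by integrating
this form along the fibres of the tube.

\subsection{Tubular neighbourhoods and curvature}
There is a smooth tubular neighbourhood $\rho:U\to B$ whose fibres are
complex submanifolds. Indeed, expand the exponential map of a real-analytic
metric in holomorphic coordinates, as a series in the tangent vector and
its conjugate, and discard the terms containing the conjugate
(compare \cite{Dem}). The result is independent of the coordinates, is
holomorphic on each tangent space, and has the identity as its derivative
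at zero. Restrict it to a smooth complex complement of $TB$.

After shrinking $U$, we may assume that $U\cap\Sing\cF=B$ and that $B$ has
a locally finite cover $(B_a)$ such that each $\rho^{-1}(B_a)$ lies in a
product chart $(z_a,w_a)$ and has smooth coordinates $(b,w_a)$, where
$b=\rho$. The transitions $w_a=h_{ac}(b,w_c)$ are smooth in $b$ and
holomorphic in $w_c$. They fix the origin and preserve $\cO v$. By a
\emph{base form} we mean a combination of forms pulled back from $B$, with
smooth coefficients which are holomorphic on the fibres. The operators $J$
and $v$ act on these coefficients. We write $d_b$ for the differential at
fixed $w$.

Let $V\subset T^{1,0}U$ be the tangent bundle of the fibres, with frame
$\partial_{w_i}$ taken at fixed $b$. The bundle map $T\cF\to T^{1,0}U/V$ is
surjective. Its kernel is a line bundle $\ell$, with local frame
$v=\sum v_i\partial_{w_i}$.

Each chart defines a projection $\Pi_a:T^{1,0}U\to V$, with components
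$dw_a$. Since $T\cF$ is the same in both charts, $\Pi_c(\partial_{z_{a,j}})$
is a multiple of $v$, with a coefficient holomorphic on the fibres. Hence
$\Pi_c-\Pi_a=\theta_{ac}v$, where $\theta_{ac}$ is a combination of the
$d_bz_{a,j}$ and is a base form. Averaging the $\Pi_c$ with a partition of
unity on $B$ gives a global projection $\Pi$. In each chart its components
are the $(1,0)$-forms
$$
\eta=dw+\theta v,
$$
with $\theta$ a base one-form. If $H=\ker\Pi$, then $T\cF=H\oplus\ell$ and
$T^{1,0}U=H\oplus V$. On overlaps,
\begin{equation}\label{eq:gauge}
\theta_av=(h_{ac})_*(\theta_cv)-(d_bh_{ac})\circ h_{ac}^{-1}.
\end{equation}
Put $\Xi=d_b\theta-\theta\wedge v(\theta)$. Direct differentiation gives
\begin{equation}\label{eq:structure}
\Xi v=d_b(\theta v)+J(\theta v)\wedge\theta v,\qquad
d\eta=\Xi v-J(\theta v)\wedge\eta.
\end{equation}

\subsection{Two integrals on a transversal}
Let $T\subset\C^r$ be a neighbourhood of the origin on which $v$ has no
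other zero. Let $\Gamma$ be an $r\times r$ matrix of smooth $(1,0)$-forms,
and let $\gamma$ be a smooth $(1,0)$-form. The pair is \emph{adapted} on an
open subset of $T\setminus\{0\}$ if
\begin{equation}\label{eq:adapted}
dv+\Gamma v=\gamma v,\qquad
\operatorname{im}\bigl(\Gamma(v)+Jv\bigr)\subset\C v.
\end{equation}
This means that $d+\Gamma$ preserves the line $\C v$ and induces a basic
connection on the quotient. Every basic connection on $T\setminus\{0\}$
lifts to an adapted pair, by a partition of unity. For a field $u$, put
$\varpi_u=\sum\bar u_i\,dw_i/|u|^2$.

\begin{lemma}\label{lem:integrals}
\begin{enumerate}[(i)]
\item Let $(\Gamma,\gamma)$ be defined on $T$ and adapted outside a compact
set. For $\deg\varphi=r+e$ and $f\in\cO(T)$, the form
$$
\Phi_f=\varphi\bigl(J(fv)+f\Gamma(v)+\dbar\Gamma\ \big|\
v(f)+f\gamma(v)+\dbar\gamma\bigr)
$$
vanishes outside that compact set, and its top-degree part satisfies
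$$
\int_T\Phi_f=(-2\pi i)^r\res{f^e\varphi(Jv)}{v}.
$$
\item Let $K$ be the $(1,1)$-part of the curvature of a basic connection on
$T\setminus\{0\}$. For $\deg\psi=q$ and small $\epsilon>0$,
$$
\int_{|w|=\epsilon}\varpi_v\wedge\psi(K)=(-1)^q(2\pi i)^r\res{\psi(Jv)}{v}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u=fv$ and $d_u=\dbar+\iota_u$. This odd derivation has square zero and
kills holomorphic functions, and
$\Phi_f=\varphi(Ju+d_u\Gamma\,|\,v(f)+d_u\gamma)$.

Where the pair is adapted, applying $d_u$ to the first equation of
\eqref{eq:adapted} gives $(Ju+d_u\Gamma)v=(v(f)+d_u\gamma)v$. Thus $\Phi_f$
is the value of $\varphi$ on the endomorphism induced on $\C^r/\C v$. Since
$$
Ju+d_u\Gamma=\dbar\Gamma+f\bigl(\Gamma(v)+Jv\bigr)+v\otimes df,
$$
that endomorphism is the $(1,1)$-curvature $K$ of the quotient, and
$\Phi_f=\varphi(K)$. The matrix $\iota_v\dbar\Gamma=-\dbar(\Gamma(v)+Jv)$
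has image in $\C v$, so $\iota_vK=0$. Any product of at least $r$ entries
of $K$ therefore vanishes. This proves the assertion on the support.

Put $F=\varphi(Ju\,|\,v(f))$, a holomorphic function. Apply the
differential of $\varphi$ at $(Ju+t\,d_u\Gamma\,|\,v(f)+t\,d_u\gamma)$ to
$(\Gamma,\gamma)$, and integrate over $0\le t\le1$. The resulting form
$\tau$ satisfies
\begin{equation}\label{eq:transgression}
d_u\tau=\Phi_f-F.
\end{equation}
Where $u\ne0$, the form $\sigma=\sum_j\varpi_u\wedge(-\dbar\varpi_u)^j$
satisfies $d_u\sigma=1$. In integrals over closed real hypersurfaces we
take the component of type $(r,r-1)$. For a $d_u$-exact form this component
is $d$-exact, so its integral is zero.

Let $\Delta\Subset T$ be a smoothly bounded open set containing the compact
set. Both sides of (i) are polynomial in $f$ on every finite-dimensional
space of functions. Adding large constants, we may therefore assume that
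$f$ has no zero on $\overline\Delta$. Near $\partial\Delta$ the form
$\tau+F\sigma$ is $d_u$-closed, and hence equals
$d_u(\sigma\wedge(\tau+F\sigma))$. Stokes' theorem and the
Bochner--Martinelli expression for the residue
\cite[Chapter~5, Section~1]{GH} give
$$
\int_T\Phi_f=\int_{\partial\Delta}\tau=-\int_{\partial\Delta}F\sigma
=(-1)^r\int_{\partial\Delta}F\,\varpi_u\wedge(\dbar\varpi_u)^{r-1}
=(-2\pi i)^r\res{F}{u}.
$$
Finally $F\equiv f^{r+e}\varphi(Jv)$ modulo $(v_1,\ldots,v_r)$, and
replacing $u$ by $v$ in the symbol contributes $f^{-r}$.

For (ii), lift the connection to an adapted pair and repeat the
construction with $\psi$ and $f=1$. Equation~\eqref{eq:transgression} gives
$$
\sigma\wedge\psi(K)-\psi(Jv)\sigma=\tau-d_v(\sigma\wedge\tau).
$$
Here $\tau$ has holomorphic degree at most $q<r$, so the right side has
integral zero. The $(r,r-1)$-component of $\sigma\wedge\psi(K)$ is
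$\varpi_v\wedge\psi(K)$, and the integral of $\psi(Jv)\sigma$ is computed
as above.
\end{proof}

\subsection{Integration along the fibres}
\begin{proposition}\label{prop:formula}
For $\deg\varphi=r+e$, the class $R_\varphi(B)$ is represented by the
$2e$-form
$$
\Bigl(\frac{i}{2\pi}\Bigr)^e\res{\Xi^e\,\varphi(Jv)}{v}.
$$
\end{proposition}
\begin{proof}
Let $\cH=H\oplus T^{0,1}U$ be the common kernel of the $\eta_j$, and extend
$\Pi$ by zero on $T^{0,1}U$. The rule $\nabla_hs=\Pi[h,s]$ defines a
partial connection on $V$ along $\cH$. By \eqref{eq:structure}, its matrix
is $J(\theta v)$. On $\cH$ we have $dv=-\theta\,Jv\,v$, so
$\nabla v=v(\theta)v$. Thus $\ell$ inherits a partial connection, with form
$v(\theta)$. Off $B$, the partial connection induced on the normal bundle
$V/\ell$ is the restriction to $\cH$ of any basic connection.

Extend both partial connections to connections. Off $B$, split
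$V=\ell\oplus V/\ell$ smoothly. Along $\cH$, the block $\ell\to V/\ell$
vanishes, and the diagonal blocks agree with the connection on $\ell$ and
with a fixed basic connection. Correct these three blocks, using a cut-off
function near $B$. The partial connections are unchanged. Outside a thinner
closed tube, $\ell\to V$ is now parallel and the quotient connection is
basic. Adding a common connection on $H$ gives compatible connections on
the resolution $T\cF\to TX$. If $\Omega,\Omega_\ell$ are the curvatures of
$V,\ell$, then $R_\varphi(B)$ is represented by
$(i/2\pi)^{r+e}\rho_*\varphi(\Omega\,|\,\Omega_\ell)$.

In a chart the connection forms are $J(\theta v)+\Gamma$ and
$v(\theta)+\gamma$, where $\Gamma$ and $\gamma$ are combinations of the
$\eta_j$. In the coframe $(db,\eta,d\bar w)$, assign the weights $0,1,-1$
to the three kinds of elements. Since $\theta$ is holomorphic on the
fibres, both curvatures contain only terms of nonnegative weight. The
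weight-zero part of $dJ(\theta v)+J(\theta v)\wedge J(\theta v)$ is
$$
d_bJ(\theta v)-\theta\wedge v(J(\theta v))+J(\theta v)\wedge J(\theta v)
=J(\Xi v),
$$
as one sees by applying $J$ to the first equation of \eqref{eq:structure}.
Likewise, the weight-zero part of $d(v(\theta))$ is $v(\Xi)$. With the
second equation of \eqref{eq:structure}, we find that the weight-zero parts
of $\Omega$ and $\Omega_\ell$ are
$$
J(\Xi v)+\Xi\,\Gamma(v)+\dbar_w\Gamma,\qquad
v(\Xi)+\Xi\,\gamma(v)+\dbar_w\gamma.
$$
A term contributes to $\rho_*$ only if it contains every $\eta_j$ and every
$d\bar w_j$, and then it has weight zero. We may therefore replace the
curvatures by these expressions, and $\eta$ by $dw$.

On the fibre over $b$, the pair $(\Gamma,\gamma)$ is adapted outside a
compact set. Write $\Xi=\sum f_j\varepsilon_j$, with constant two-forms
$\varepsilon_j$ on $T_bB$ and holomorphic functions $f_j$.
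Lemma~\ref{lem:integrals}(i) for $f=\sum x_jf_j$ is a polynomial identity
in the $x_j$. Substitute the commuting elements $\varepsilon_j$ for the
$x_j$, and use $(i/2\pi)^r(-2\pi i)^r=1$.
\end{proof}

\section{Transverse symmetries and characteristic classes}
\label{sec:symmetries}
Let $\hO=\C[[w]]$, with maximal ideal $\m$. Let $\widehat G$ be the group
of formal automorphisms of $(\C^r,0)$ preserving $\hO v$. Let $\hg$ be the
Lie algebra of formal fields $a$ vanishing at the origin and satisfying
\begin{equation}\label{eq:symmetry}
[v,a]=Ja\,v-Jv\,a=\beta_av\qquad\text{for some }\beta_a\in\hO.
\end{equation}
Write $G_k$ and $\g_k$ for their images in the spaces of $k$-jets.

The group $G_k$ is linear algebraic, with Lie algebra $\g_k$. To see this,
let $G'_j$ be the stabiliser of the image of $\hO v$ in the group of
$j$-jets. By Krull's intersection theorem, $\widehat G=\varprojlim G'_j$
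and $\hg=\varprojlim\operatorname{Lie}G'_j$. For fixed $k$, the images of
the $G'_j$ among the $k$-jets form a decreasing chain of algebraic groups,
which stabilises. The stable images, and their Lie algebras, form inverse
systems with surjective maps. They are therefore $G_k$ and $\g_k$.

Let $S$ be the semisimple part of the formal field $v$. Its jets are the
semisimple parts of the jets of $v$, so $S\in\hg$.

\subsection{An invariant polynomial}
\begin{lemma}\label{lem:polynomial}
Let $\deg\varphi=r+e$. For large $k$ there is a $G_k$-invariant homogeneous
polynomial $P$ of degree $e$ on $\g_k$ such that
$$
P(fv)=\res{f^e\varphi(Jv)}{v}\qquad(f\in\hO).
$$
\end{lemma}
\begin{proof}
We use the residue symbol over $\C[s]/(s^{e+1})$, which is given by
\begin{equation}\label{eq:expansion}
\res{F}{v+sa}=\sum_{\alpha\in\N^r}(-s)^{|\alpha|}
\Res\Bigl[\frac{Fa^\alpha\,dw}{v_1^{1+\alpha_1},\ldots,v_r^{1+\alpha_r}}\Bigr].
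\end{equation}
It vanishes on the ideal of the denominators, obeys the transformation law,
and is independent of coordinates \cite[Chapter~III, Section~9]{Har}. Only
finitely many Taylor coefficients are involved, so formal data are allowed.
For $a\in\hg$, let $P(a)$ be the coefficient of $s^e$ in
$$
\res{\varphi(Jv+sJa\,|\,s\beta_a)}{v+sa}.
$$
This is a homogeneous polynomial of degree $e$ in finite jets of $a$ and
$\beta_a$. By \eqref{eq:symmetry}, each finite jet of $\beta_a$ depends
linearly on a finite jet of $a$. Hence $P$ descends to $\g_k$ for large
$k$. For $a=fv$ the symbol equals $\Res[(1+sf)^e\varphi(Jv)\,dw/v]$, which
gives the stated value.

A change of coordinates conjugates the Jacobian of a field modulo the ideal
of its components. Its determinant enters through $dw$ and through the
transformation law, and the two factors cancel. Thus $P$ is independent of
coordinates. Invariance under $\widehat G$ will follow once we show that
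$P$ is unchanged when $v$ is replaced by $fv$, with $f$ a unit.

Put $u=fv+sa$ and $M=fJv+sJa$. Then $Ju=M+v\otimes df$, and $\beta_a$ is
replaced by $\beta'_a=\beta_a-a(f)/f$. Modulo the components of $u$,
$$
Mv\equiv s\beta_av,\qquad s\beta'_a\equiv s\beta_a+v(f).
$$
Over any commutative ring, $Mv=\beta v$ implies
$\tr(M+v\otimes\zeta)^j-\tr M^j=(\beta+\zeta(v))^j-\beta^j$ for every
covector $\zeta$. We may therefore replace the new numerator
$\varphi(Ju\,|\,s\beta'_a)$ by $\varphi(fJv+sJa\,|\,s\beta_a)$. Compared
with the case $f=1$, its coefficient of $s^j$ is multiplied by $f^{r+e-j}$.
The term of index $\alpha$ in \eqref{eq:expansion} acquires the further
factor $f^{-r-|\alpha|}$. In the coefficient of $s^e$ we have
$j+|\alpha|=e$, and these factors cancel.
\end{proof}

\subsection{Reduction to one class of degree two}
Fix $k\ge1$. The $k$-jets of the $h_{ac}(b,\cdot)$ define a smooth
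principal $G_k$-bundle $\mathcal P\to B$. By \eqref{eq:gauge}, the jets of
the $\theta_av$ define a connection on it. The bracket of
$\operatorname{Lie}G_k$ is the opposite of the bracket of vector fields, so
the curvature is the jet of $\Xi v$. The bundle associated with the linear
part is $N_{B/X}$, and its curvature is $\Xi(0)A$. For large $k$,
Proposition~\ref{prop:formula} and Lemma~\ref{lem:polynomial} show that
$R_\varphi(B)$ is the Chern--Weil class of $\mathcal P$ defined by $P$.

Suppose that $A$ is not nilpotent. For $h\in\widehat G$, write $h_*v=f_hv$
and $\varepsilon(h)=f_h(0)$. The linear part of $h$ conjugates $A$ to
$\varepsilon(h)A$. Hence $\varepsilon$ is a character of $G_k$ whose values
permute the nonzero eigenvalues, and its image is finite. Put
$G=\ker\varepsilon\subset G_k$, and let $p:B'\to B$ be a connected
component of the finite covering $\mathcal P/G$. Over $B'$ the structure
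group reduces to $G$, and $\Xi(0)$ becomes a global closed two-form. Set
$$
\xi=\Bigl[\frac{i}{2\pi}\,\Xi(0)\Bigr]\in H^2(B';\C).
$$
The generalised eigenspaces of $A$ define subbundles $E_\lambda$ of
$p^*N_{B/X}$, and
\begin{equation}\label{eq:chern}
c_1(E_\lambda)=(\rk E_\lambda)\,\lambda\,\xi,\qquad
p^*\operatorname{ch}(N_{B/X})=\tr e^{\xi A}.
\end{equation}

\begin{proposition}\label{prop:chernweil}
If $A$ is nilpotent, every Chern--Weil class of $\mathcal P$ of positive
degree vanishes. Otherwise, the class on $B'$ defined by a $G$-invariant
homogeneous polynomial $P$ of degree $e$ on $\g_k$ is $P(S)\,\xi^e$.
\end{proposition}
\begin{proof}
In the nilpotent case put $G=G_k$ and $B'=B$; then $S=0$. Let
$\mathfrak u$ be the Lie algebra of the unipotent radical of $G$. The jets
tangent to the identity form a unipotent normal subgroup, so $\mathfrak u$
contains the jets of $\m v$. The image of $\hO v$ in $\g_k/\mathfrak u$ is
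thus an ideal of dimension at most one. In the Lie algebra of a reductive
group, such an ideal is central and consists of semisimple elements. Hence
$v\equiv S$ modulo $\mathfrak u$, and the curvature is congruent to
$\Xi(0)S$.

By Mostow's theorem \cite{Mos}, the smallest torus whose Lie algebra
contains $S$ lies in a Levi subgroup $L$ of $G$. Let $\pi:G\to L$ be the
projection. Since $G/L$ is contractible, the bundle reduces smoothly to
$L$. The invariant polynomials $P$ and $P\circ\pi_*$ agree on
$\operatorname{Lie}L$, so they define the same class. The second takes the
value $P(S)\,\Xi(0)^e$ on the curvature.
\end{proof}

\section{A character from the centre manifold}\label{sec:character}
In this section $A$ is neither nilpotent nor invertible. We prove the
following statement.

\begin{theorem}\label{thm:character}
For large $k$ there is a $G$-invariant linear form $\chi$ on $\g_k$ such
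that $\chi(S)=0$ and $\chi(fv)=f(0)$ for every $f\in\hO$.
\end{theorem}

In particular, $v-S$ is not a sum of commutators of symmetries. This can
fail for invertible $A$: the nilpotent part of the linear field $I+E_{13}$
on $\C^3$ is $[E_{12},E_{23}]$, and both matrices commute with the field.
We obtain $\chi(a)$ by averaging the limits of the ratio $a/v$ along arcs
on which the two fields are collinear.

\subsection{Collinear arcs}
Choose formal coordinates $w=(x,y)$, with $y=(y_1,\ldots,y_l)$, in which
$S=\sum_j\lambda_jx_j\partial_{x_j}$ and every $\lambda_j$ is nonzero. Here
$1\le l<r$. The formal centre manifold $Y$ is defined by the ideal $(x)$.

This ideal is $v$-invariant, since $v(x_j)$ has $S$-weight
$\lambda_j\ne0$. It is the smallest $v$-invariant ideal $I\subset\m$ for
which $v$ acts nilpotently on $\m/(I+\m^2)$. Indeed, for such an ideal $v$
is nilpotent on every $\hO/(I+\m^j)$, so $S$ acts there by zero, and
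therefore $x_i=S(x_i)/\lambda_i$ lies in $I$. This description depends only
on $\hO v$. Consequently $Y$ is preserved by $\widehat G$ and, by passing
to the Lie algebras of the $G_k$, also by $\hg$. The components of $v|_Y$
generate a $(y)$-primary ideal of $\C[[y]]$.

An \emph{arc} is a nonzero element $\kappa\in(\tau\C[[\tau]])^l$, regarded
as a formal curve in $Y$. Note that $v(\kappa)\ne0$. For $a\in\hg$, put
$$
\Sigma(a)=\{g(0):\ g\in\C[[\tau]]\text{ and }a(\kappa)=g\,v(\kappa)
\text{ for some arc }\kappa\}\subset\C.
$$
The next lemma is the point at which the nonzero eigenvalues are used.

\begin{lemma}\label{lem:nopole}
Let $K$ be a field containing $\C$, let $a\in K\otimes_\C\hg$, and let
$0\ne\kappa\in(\tau K[[\tau]])^r$. Suppose that
$v(\kappa)=\nu\,d\kappa/d\tau$ and $a(\kappa)=g\,v(\kappa)$, with
$\nu,g\in K((\tau))$. Then $g\in K[[\tau]]$.
\end{lemma}
\begin{proof}
We evaluate all series on $\kappa$. Then $v$ acts as the derivation
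$\nu\,d/d\tau$. It is nonzero because the zero of $v$ is isolated, so its
kernel is $K$. Put $\beta=\beta_a$ and $\Psi=Ja-gJv$.
Equation~\eqref{eq:symmetry} gives $\Psi v=\beta v$. Differentiating $a=gv$
along $\kappa$ gives $\Psi v=v(g)v$. Hence $v(g)=\beta$.

Taking the Jacobian of \eqref{eq:symmetry}, before evaluation, gives
$$
v(Ja)-a(Jv)+[Ja,Jv]=\beta Jv+v\otimes d\beta.
$$
On $\kappa$ we have $a(Jv)=g\,v(Jv)$, and so
$v(\Psi)=[Jv,\Psi]+v\otimes d\beta$. It follows that
$$
v(\tr\Psi^j)=j\,d\beta(\Psi^{j-1}v)=j\beta^{j-1}v(\beta)=v(\beta^j).
$$
Thus $\tr\Psi^j\in\beta^j+K\subset K[[\tau]]$ for all $j\ge1$. If $g$ had a
pole, then $\tr\Psi^j=(-g)^j(\tr A^j+O(\tau))$ would force $\tr A^j=0$ for
all $j$, and $A$ would be nilpotent.
\end{proof}

\subsection{Families of symmetries}
Let $a_0,\ldots,a_N\in\hg$, with $N\ge0$. Put
$$
\mathbf a=a_0+t_1a_1+\cdots+t_Na_N,\qquad R=\C[[y]][t_1,\ldots,t_N].
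$$
Let $\mathfrak d\subset R$ be the ideal of $2\times2$ minors of the
$l\times2$ matrix $(\mathbf a|_Y,v|_Y)$; it is zero if $l=1$. It lies in
the prime ideal $(y)$, which has height $l$. Let $\p\subset(y)$ be a
minimal prime of $\mathfrak d$. The determinantal height bound \cite{EN}
gives
\begin{equation}\label{eq:height}
\operatorname{ht}\p\le l-1.
\end{equation}
In particular $\p\ne(y)$. Hence $v$ has a nonzero component in the domain
$R'=R/\p$, and $\mathbf a=gv$ for a unique $g$ in its fraction field.

The ring $R'$ is excellent. Its normalisation is therefore finite, and in a
finite extension of domains of $R'$ every prime has the same height as its
contraction \cite[Theorem~15.6 and Section~32]{Mat}.

\begin{lemma}\label{lem:integral}
The element $g$ is integral over $R'$.
\end{lemma}
\begin{proof}
Let $v$ act on $R$ with $v(t_i)=0$. The Lie derivative of
$\mathbf a\wedge v$ along $v$ is zero, so $v$ preserves $\mathfrak d$. In
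characteristic zero, a derivation of a Noetherian ring preserves the
minimal primes of an invariant ideal, and a derivation of a Noetherian
domain preserves its normalisation \cite{Sei1,Sei2}. Thus $v$ acts on $R'$
and on its normalisation $\widetilde R$.

It suffices to show that $g\in\widetilde R_{\mathfrak q}$ for each prime
$\mathfrak q$ of height one. If some $y_i$ is not in $\mathfrak q$, then
some component of $v$ is a unit at $\mathfrak q$, and the assertion is
clear. Otherwise $\mathfrak q\cap R'$ has height one and contains the
nonzero prime $(y)R'$, so the two are equal. The completion of
$\widetilde R_{\mathfrak q}$ is then $K[[\tau]]$, where the coefficient
field $K$ is a finite extension of $\C(t_1,\ldots,t_N)$. The derivation $v$
extends continuously to this completion and kills $K$. It therefore equals
$v(\tau)\,d/d\tau$. The images of the $y_i$, together with $x=0$, give a
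curve $\kappa$ to which Lemma~\ref{lem:nopole} applies.
\end{proof}

\begin{lemma}\label{lem:average}
Every $\Sigma(a)$ is finite and nonempty. On each finite-dimensional
subspace $W\subset\hg$ there is a linear form $\chi_W$ such that
$\chi_W(a)$ lies in the convex hull $\conv\Sigma(a)$ for all $a\in W$.
\end{lemma}
\begin{proof}
First take $N=0$ and $a_0=a$. All minimal primes of $\mathfrak d$ then lie
in $(y)$, and each arc on which $a$ and $v$ are collinear factors through
one of these finitely many primes. For that prime,
Lemma~\ref{lem:integral} gives an equation
$g^\delta+b_1g^{\delta-1}+\cdots+b_\delta=0$ with $b_j\in\C[[y]]$.
Multiply it by $v_i^\delta$, where $v_i$ does not vanish on the arc, and
evaluate on the arc. The corresponding element of $\Sigma(a)$ is a root of
$c^\delta+b_1(0)c^{\delta-1}+\cdots+b_\delta(0)$. Hence $\Sigma(a)$ is
finite.

Now take $a_0=0$ and a basis $a_1,\ldots,a_N$ of $W$, which we may assume
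nonzero. Choose $\p$ as above. Give $\C[[y]]$ degree zero, and give the
$t_i$ and $g$ degree one. The ideals $\mathfrak d$ and $\p$ are
homogeneous, so $R'[g]$ is graded. It is finite over $R'$, and
$R'/(y)=\C[t]$. By lying over, $R'[g]/(y)$ defines a closed algebraic cone
$C\subset W\times\C$ whose projection to $W$ is finite and surjective. Some
irreducible component of $C$ is therefore a hypersurface. Its equation is
homogeneous and divides a polynomial monic in the last coordinate, so it
has the form
$$
Q(a,c)=c^\delta+Q_1(a)c^{\delta-1}+\cdots+Q_\delta(a),\qquad\delta\ge1,
$$
with $Q_1$ linear.

We claim that $(a,c)\in C$ implies $c\in\Sigma(a)$. Let $\mathfrak n$ be
the corresponding maximal ideal of $R'[g]$. Its height is that of its
contraction to $R'$, namely $l+N-\operatorname{ht}\p$, and this is at least
$N+1$ by \eqref{eq:height}. After imposing the $N$ equations $t_i=t_i(a)$,
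the local ring at $\mathfrak n$ still has positive dimension. It is finite
over $\C[[y]]$, being a local factor of a finite algebra over this complete
ring. Choose a quotient domain of dimension one and normalise it. We obtain
a local homomorphism to $\C[[\tau]]$. By finiteness the images of the $y_i$
are not all zero, so they form an arc. On this arc $a=gv$ and $g(0)=c$,
which proves the claim.

Thus all roots of $Q(a,\cdot)$ lie in $\Sigma(a)$, and this set is
nonempty. Their mean is the linear form $\chi_W=-Q_1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:character}]
Let $\mathcal X$ be the set of linear forms $\chi$ on $\hg$ satisfying
$\chi(a)\in\conv\Sigma(a)$ for every $a$. In the compact space
$\prod_{a\in\hg}\conv\Sigma(a)$, the functions which are linear on a given
finite-dimensional subspace form a closed set. By Lemma~\ref{lem:average},
these sets have the finite intersection property. Hence $\mathcal X$ is
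nonempty, compact and convex.

Since $S$ vanishes on $Y$, we have $\Sigma(S)=\{0\}$. Also
$\Sigma(fv)=\{f(0)\}$. Every $\chi\in\mathcal X$ therefore takes the
required values.

Choose $k$ with $\m^k\subset(v_1,\ldots,v_r)$. If the $k$-jet of $a$ is
zero, then $a$ vanishes to higher order than $v$ on every arc, and
$\Sigma(a)=\{0\}$. Thus $\mathcal X$ is a compact convex subset of
$\g_k^*$.

If $h\in\widehat G$ and $\varepsilon(h)=1$, then $h$ permutes the arcs of
$Y$, and $h_*v=f_hv$ with $f_h(0)=1$. Hence $\Sigma(h_*a)=\Sigma(a)$, and
$G$ preserves $\mathcal X$. A bounded regular function on a connected
complex algebraic group is constant, so the identity component of $G$ fixes
$\mathcal X$ pointwise. Averaging any element of $\mathcal X$ over the
finite group of components gives the required form.
\end{proof}

\section{Applications to Baum--Bott residues}\label{sec:applications}
\subsection{Vanishing and rationality}
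By the transfer, pull-back along a finite covering is injective on complex
cohomology, and a class is rational exactly when its pull-back is.

\begin{proof}[Proof of Theorem~A]
Take $k$ large, so that $R_\varphi(B)$ is the Chern--Weil class defined by
the polynomial $P$ of Lemma~\ref{lem:polynomial}. If $A$ is nilpotent,
Proposition~\ref{prop:chernweil} gives (i). Otherwise it gives
\begin{equation}\label{eq:final}
p^*R_\varphi(B)=P(S)\,\xi^e.
\end{equation}
In view of \eqref{eq:chern} and \eqref{eq:final}, it suffices for (i) and
(ii) to show that $\xi=0$.

Suppose that $\det A=0$, and let $\chi$ be given by
Theorem~\ref{thm:character}. Since $\chi(\Xi v)=\Xi(0)$, the Chern--Weil
class of $\chi$ is $\xi$. By Proposition~\ref{prop:chernweil}, it is also
$\chi(S)\xi=0$. This proves (i).

Suppose that $A$ is invertible and $\xi\ne0$. Evaluate the first equation
of \eqref{eq:chern} on an integral two-cycle on which $\xi$ is nonzero. All
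ratios of eigenvalues are then rational. This proves (ii).

In case (iii), the values of $\varepsilon$ are rational roots of unity, so
$p$ has degree at most two. The class $\xi$ is rational by
\eqref{eq:chern}. Since the zero of $v$ is non-degenerate, the residue in
Proposition~\ref{prop:formula} equals $\Xi(0)^e\varphi(A)/\det A$, which is
the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~B]
A class is rational exactly when its image with coefficients in $\C/\Q$ is
zero. If $D=\varnothing$ or $\dim D<n-d$, then $H_{2n-2d}(D;\C/\Q)=0$, so
the restriction
$$
H_{2n-2d}(Z;\C/\Q)\longrightarrow
H^{\mathrm{BM}}_{2n-2d}(Z\setminus D;\C/\Q)
$$
is injective. Localised Baum--Bott classes commute with restriction to open
sets \cite{CSu}. On each connected component $B$ of $Z\setminus D$, the
residue therefore restricts to the Poincar\'e dual of $R_\varphi(B)$. This
class is rational by Theorem~A.

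For $q\ge2$, rationality along $Z$ in all degrees $q+2\le d\le n$ follows
from rationality in the degrees $q+2\le d\le\min\{2q,n\}$
\cite[Theorem~D(i)]{CS2}. If $\dim D<n-2q$, these degrees are covered by
the preceding paragraph.
\end{proof}

\subsection{Existence of product charts}
Locally, $\cF$ is defined by a holomorphic $q$-form $\omega$ whose zero set
is $\Sing\cF$. In any coordinates $(z,w)\in\C^m\times\C^r$ centred at a
singular point, write
\begin{equation}\label{eq:omega}
\omega=\iota_u\,dw+\sum_jdz_j\wedge\omega_j+\omega'.
\end{equation}
Here $u=\sum u_i(z,w)\partial_{w_i}$, the forms $\omega_j$ contain no $dz$,
and every term of $\omega'$ contains at least two factors $dz_j$. The
following lemma is a standard application of de Rham division.

\begin{lemma}\label{lem:division}
Suppose that $u(0,\cdot)$ has an isolated zero at the origin. If $q=1$,
suppose also that $\omega_j\in(u_1,u_2)$ for every $j$. Then the origin is
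a product point.
\end{lemma}
\begin{proof}
Where $u\ne0$, the foliation is regular and transverse to the slices
$z=\mathrm{const}$. It is locally spanned there by $u$ and by fields
$\partial_{z_j}+b_j$, with $b_j$ tangent to the slices. Contracting
\eqref{eq:omega} with such a field gives $\omega_j=\iota_u\iota_{b_j}dw$,
and this equation determines $b_j$ modulo $u$. In particular
$\iota_u\omega_j=0$ everywhere.

The components of $u$ form a regular sequence, so their Koszul complex is
exact in positive degrees. Since $\omega_j$ has degree $q-1$, the equation
has a solution $b_j$ holomorphic at the origin when $q\ge2$. For $q=1$ this
is the additional hypothesis. By saturation, the fields
$\partial_{z_j}+b_j$ belong to $T\cF$. Applying their flows successively to
the slice $z=0$ gives a product chart with transverse field $u(0,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $B_1\subset B$ be the set of points at which the sections of $T\cF$
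span a space of dimension at least $m$. At such a point, the flows of $m$
independent sections exhibit $\cF$ as the product of a disc and a foliation
by curves. The singularity of the latter is isolated, because $\dim B=m$.
Thus $B_1$ is the set of product points of $B$. It is nonempty and its
complement is analytic, so it is dense and connected. One transverse germ
serves on all of $B_1$.

Near an arbitrary point of $B$, choose coordinates $(z,w)$ with $z$ in a
polydisc, $|w|<2$ and $\Sing\cF=\{w=0\}$. Use \eqref{eq:omega}, and let
$A(z)$ be the linear part of $u(z,\cdot)$ at $w=0$. For $z\in B_1$ the field
$u(z,\cdot)$ generates the transverse foliation, so $A(z)$ is conjugate to
a nonzero multiple of $A$. Hence
\begin{equation}\label{eq:ratio}
\psi(A(z))^r=c_0\det A(z)^q,\qquad c_0\in\C^*.
\end{equation}

Choose a basic connection on $\{w\ne0\}$, and let $K$ be the $(1,1)$-part
of its curvature. The entries of $K$ lie in the ideal generated by the
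conormal forms, and $\dbar\psi(K)=0$. Therefore $\psi(K)=\omega\wedge\zeta$
for a unique $(0,q)$-form $\zeta$, which is $\dbar$-closed. Put
$$
I(z)=\int_{\{z\}\times\{|w|=1\}}dw\wedge\zeta.
$$
The $(n,q)$-form $dz\wedge dw\wedge\zeta$ is closed. Its integral along the
spheres is $\pm I(z)\,dz_1\wedge\cdots\wedge dz_m$, which is thus closed as
well. Hence $I$ is holomorphic on the whole polydisc.

For $z\in B_1$, shrink the sphere into a product chart. On the slice we
have $dw\wedge\zeta=\varpi_u\wedge\psi(K)$, and
Lemma~\ref{lem:integrals}(ii) gives
$$
I(z)=(-1)^q(2\pi i)^r\,\frac{\psi(A(z))}{\det A(z)}.
$$
By \eqref{eq:ratio} and $r=q+1$, the function $I(z)^r\det A(z)$ is a
nonzero constant on a dense set, and hence everywhere. So $A(z)$ is always
invertible. The components of $u$ then generate the ideal of $B$ near $B$,
and $\omega$ vanishes on $B$. Lemma~\ref{lem:division} applies at every
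point of $B$. The last assertion follows from Theorem~A.
\end{proof}

\begin{example}\label{ex:special}
Neither condition on $A$ can be omitted from the first assertion of
Theorem~C. The foliation $d(x^2-zy^2)=0$ on $\C^3$ is singular along the
$z$-axis. For $z\ne0$ its transverse linear part is invertible with trace
zero. The origin is not a product point, because the rank of the transverse
Hessian drops there.

For $q=2$, take $c\in\C\setminus\{0,1,2,3\}$ and consider on $\C^4$ the
fields
$$
u_1=\sum_{j=0}^3(c-j)x_j\partial_{x_j},\qquad
u_2=x_0\partial_{x_1}+x_1\partial_{x_2}+x_2\partial_{x_3},\qquad
[u_1,u_2]=u_2.
$$
The matrix of $u_1+tu_2$ is invertible for every $t$, so the two fields are
dependent exactly on the $x_3$-axis. This line has codimension three, so
they generate a saturated foliation with that line as singular set. Every
nonzero point of the line is a product point, since $u_1$ does not vanish
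there. The origin is not one, since both generators vanish at it.
\end{example}

\end{document}
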